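\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:rank}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dsym}{d_{\operatorname{Lip}}}
\newcommand{\PCf}{\mathbb{P}\mathcal{C}_{\mathit{f}}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rankF}{rankF}
\DeclareMathOperator{\adim}{asdim}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\dist}{dist}

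\begin{document}
\title[Infinite rank of geodesic currents]{A short proof of infinite rank for the Lipschitz metric on geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Granado and Sapir proved that the space of projective filling geodesic currents on a closed hyperbolic surface has infinite geometric rank for the Lipschitz metric. We give a short, self-contained proof, which shows that every compact metric space embeds in this space with arbitrarily small additive error. A further argument shows that the flat rank is also infinite, answering a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

One way to measure how far a metric space is from being hyperbolic is to ask which pieces of Euclidean space it coarsely contains. Asking for arbitrarily large cubes gives the \emph{geometric rank}, and asking for a whole orthant gives the \emph{flat rank}. This paper concerns both invariants for the space $\PCf(S)$ of projective filling geodesic currents on a closed orientable surface $S$ of genus $g\geq2$, with its Lipschitz metric $\dsym$. Table~\ref{table} places our results next to the earlier ones.

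\begin{table}[h]
\centering\small
\begin{tabular}{lccl}
\toprule
\textbf{Space} & \textbf{Geometric rank} & \textbf{Flat rank} & \textbf{References}\\
\midrule
$\Teich(S)$ & $3g-3$ & $3g-3$ & \cite{MGS}\\
Filling simplex of currents & $\leq 8g-9$ & $\leq 8g-9$ & \cite{MGS}\\
$\PCf(S)$ & $\infty$ & $\geq 8g-9$ & \cite{MGS}\\
\midrule
$\PCf(S)$ & $\infty$ (new proof) & $\infty$ & Thms.~\ref{thm:rank}, \ref{thm:flat}\\
\bottomrule
\end{tabular}
\medskip
\caption{Ranks for the Lipschitz metric.}\label{table}
\end{table}

\subsection{Rank for Teichm\"uller space and for geodesic currents}
The classical spaces attached to $S$ have finite rank. Behrstock--Minsky~\cite{BM} computed it for the mapping class group and the Weil--Petersson metric, and Eskin--Masur--Rafi~\cite{EMR} for the Teichm\"uller metric.

Bonahon~\cite{Bon86,Bon88} defined geodesic currents and realized the Teichm\"uller space $\Teich(S)$ inside $\PCf(S)$. Sapir~\cite{Sap} extended the symmetrized Thurston metric to the proper metric $\dsym$ on this larger space. The main theorem of Mart\'inez-Granado and Sapir~\cite[Theorem~1.1]{MGS} is that the geometric rank then becomes infinite. Theirs is the only earlier proof we know of. It gives $(2,2\log5)$-quasi-isometric embeddings of $\ell^\infty$-cubes of all sizes and dimensions.

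\subsection{Main results}
We prove their theorem in the following sharper form.

\begin{theorem}\label{thm:rank}
Let $S$ be a closed orientable surface of genus at least $2$. For every compact metric space $(X,d)$ and every $\eps>0$, there is a map $f\colon X\to\PCf(S)$ with
\[
d(x,y)-\eps\leq\dsym(f(x),f(y))\leq d(x,y)\qquad\text{for all }x,y\in X.
\]
In particular, $\rank(\PCf(S),\dsym)=\infty$.
\end{theorem}

As in~\cite{MGS}, this determines the asymptotic dimension.

\begin{cor}\label{cor:adim}
We have $\adim(\PCf(S),\dsym)=\infty$.
\end{cor}

From~\cite[Section~11]{MGS} we take the curves $\tau_n=[a^nb]$ in a pair of pants, and the idea of rescaling them so that each one detects its own coefficient in a positive combination. The argument there starts from the exact formula $i(\tau_k,\tau_n)=2\min\{k,n\}$, which is stated without proof. It then tunes the winding numbers and weights to the cube, controls the growth of a filling current along the $\tau_n$, and estimates four kinds of terms separately.

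Our proof needs none of these four steps. It uses only that $i(\tau_n,\tau_n)\to\infty$ while $i(\tau_k,\tau_n)$ stays bounded for fixed $k$, and we prove both facts in a few lines. They imply that the identity matrix of any size is a limit of intersection matrices. With Fr\'echet's distance coordinates~\cite{Fre} as the logarithms of the coefficients, the theorem then follows from the triangle inequality and continuity.

The same curves also settle the question in~\cite[Section~1.4]{MGS} of whether the flat rank is infinite. This takes a separate argument, on which Theorem~\ref{thm:rank} does not depend.

\begin{theorem}\label{thm:flat}
Let $S$ be a closed orientable surface of genus at least $2$. Then
\[
\rankF(\PCf(S),\dsym)=\infty.
\]
\end{theorem}

Our flats consist of infinite sums of curves, so the bound in Table~\ref{table} for simplices spanned by finitely many currents does not apply to them. We use no result of~\cite{MGS}, and we do not reprove its theorems on simplices or on $\Teich(S)$.

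\subsection{Further questions}
In Theorem~\ref{thm:rank}, the curves used to build $f$ change as $\eps\to0$, so the proof does not supply a limiting map.

\begin{question}
Does every compact metric space embed isometrically in $(\PCf(S),\dsym)$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:rank} contains the whole proof of Theorem~\ref{thm:rank} and of Corollary~\ref{cor:adim}. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:flat}.

\section{Background}\label{sec:background}

\subsection{Geodesic currents and the Lipschitz metric}
Give $S$ a hyperbolic metric. A \textbf{geodesic current} is a locally finite, $\pi_1(S)$-invariant Borel measure on the space of unoriented geodesics of the universal cover. Each essential closed curve defines a current, and a \textbf{weighted curve} is a positive multiple of such a current.

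By~\cite{Bon86,Bon88}, currents carry a continuous, symmetric, bilinear, non-negative \textbf{intersection form} $i$. For two closed curves, it is the least number of crossings between transverse representatives. For a primitive curve $\gamma$, the number $i(\gamma,\gamma)$ is twice the number of self-crossings of its geodesic. Crossings are always counted with multiplicity.

A current $\mu$ is \textbf{filling} if $i(\mu,\nu)>0$ for every non-zero current $\nu$. Adding any current to a filling one therefore gives a filling current. The \textbf{Liouville current} $\Li$ of the hyperbolic metric is filling, and $i(\Li,\gamma)$ is the length of the closed geodesic $\gamma$~\cite{Bon88}.

Let $\PCf(S)$ be the set of filling currents up to scale. Its \textbf{Lipschitz metric}~\cite[Theorem~1.1]{Sap} is
\begin{equation}\label{eq:metric}
\dsym([\mu],[\nu])=\sup_{\gamma,\gamma'}\ \log\left(\frac{i(\mu,\gamma)}{i(\nu,\gamma)}\cdot\frac{i(\nu,\gamma')}{i(\mu,\gamma')}\right),
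\end{equation}
where $\gamma,\gamma'$ range over essential closed curves or, equivalently, over weighted curves. Directly from this formula,
\begin{equation}\label{eq:upper}
e^{-t}\nu\leq\mu\leq e^t\nu\quad\Longrightarrow\quad\dsym([\mu],[\nu])\leq2t.
\end{equation}

\subsection{Rank and asymptotic dimension}
A map $f$ between metric spaces is a \textbf{$(K,C)$-quasi-isometric embedding} if $K^{-1}d(x,y)-C\leq d(f(x),f(y))\leq Kd(x,y)+C$ for all $x,y$.

\begin{defi}
Let $Y$ be a metric space.
\begin{enumerate}
\item The \textbf{geometric rank} $\rank(Y)$ is the supremum of those $n$ for which the Euclidean cubes $[0,R]^n$ embed quasi-isometrically in $Y$ with constants independent of $R>0$.
\item The \textbf{flat rank} $\rankF(Y)$ is the supremum of those $n$ for which the Euclidean orthant $\R^n_+$ embeds quasi-isometrically in $Y$.
\item The \textbf{asymptotic dimension} $\adim(Y)$ is the least $m$ such that, for every $r>0$, there is a uniformly bounded open cover of $Y$ by sets of $m+1$ colors in which distinct sets of the same color are at least $r$ apart. It is infinite if there is no such $m$.
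\end{enumerate}
\end{defi}

\section{Infinite geometric rank}\label{sec:rank}

\subsection{Almost orthonormal curves}
Let $P\subset S$ be an embedded pair of pants with geodesic boundary. Let $a$ be the loop that runs once along one boundary component, from a basepoint on that component. Let $b$ be a loop in $P$ at the same basepoint that encircles a second boundary component, so that $a,b$ freely generate $\pi_1(P)$. For $n\geq2$, put $\tau_n=[a^nb]$.

The self-intersection numbers of such curves are known; see \cite[Proposition~4.2]{Bas} and~\cite{Gas}. A lower bound is enough here. We get it from a classical fact about curves in an annulus (cf.~\cite{HS}), whose proof we include.

\begin{lem}\label{lem:curves}
There is a constant $C$ such that, for all $k,n\geq2$,
\[
i(\tau_k,\tau_n)\leq Ck\qquad\text{and}\qquad i(\tau_n,\tau_n)\geq n.
\]
\end{lem}

\begin{proof}
Push $a$ and $b$, together with their basepoint, into the interior of $P$, obtaining loops $a',b'$ transverse to $b$. The representative $(a')^kb'$ of $\tau_k$ misses $a$, and it crosses $b$ at most $Ck$ times for some fixed $C$. Since $a^nb$ runs along $b$ only once, the first inequality follows.

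For the second, note that a closed curve in an annulus, in general position and with $m$ double points, winds at most $m+1$ times around the core. This holds for simple curves. Any other curve splits at a double point into two loops whose own double points number at most $m-1$ in total, and induction applies because winding numbers add.

As $\partial P$ is geodesic, the geodesic of $\tau_n$ lies in $P$ and is homotopic there to $a^nb$. It is primitive, since $b$ has exponent sum $1$. After a small perturbation it thus has $\frac12 i(\tau_n,\tau_n)$ double points. Now cap off the second boundary component of $P$ with a disk. This kills $b$ and turns $P$ into an annulus, around which our curve winds $n$ times. Hence $i(\tau_n,\tau_n)\geq2(n-1)\geq n$.
\end{proof}

Consequently, the weighted curves $u_n=\tau_n/\sqrt{i(\tau_n,\tau_n)}$ satisfy
\begin{equation}\label{eq:orthonormal}
i(u_n,u_n)=1\qquad\text{and}\qquad\lim_{n\to\infty}i(u_k,u_n)=0\ \text{ for each fixed }k.
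\end{equation}
The next proof uses nothing else about them.

\subsection{Proof of Theorem~\ref{thm:rank}}
Here is the statement again.

\begin{restated}
Let $S$ be a closed orientable surface of genus at least $2$. For every compact metric space $(X,d)$ and every $\eps>0$, there is a map $f\colon X\to\PCf(S)$ with
\[
d(x,y)-\eps\leq\dsym(f(x),f(y))\leq d(x,y)\qquad\text{for all }x,y\in X.
\]
In particular, $\rank(\PCf(S),\dsym)=\infty$.
\end{restated}

\begin{proof}
Let $F\subset X$ be a finite $\eps/5$-dense set. By~\eqref{eq:orthonormal}, we can pick weighted curves $w_p$, for $p\in F$, one after another from the sequence $(u_n)$, so that the matrix $\bigl(i(w_r,w_p)\bigr)_{r,p\in F}$ is as close as we like to the identity $I$. Taking $\delta>0$ small, we can do the same for the matrix
\[
M_{rp}=i(w_r+\delta\Li,\,w_p).
\]
For any such choice, define $f(x)=[\mu_x]$, where $\mu_x$ is the filling current
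\[
\mu_x=\sum_{r\in F}e^{-d(x,r)/2}\,(w_r+\delta\Li).
\]

\textbf{Upper bound.} By the triangle inequality, corresponding coefficients of $\mu_x$ and $\mu_y$ differ by a factor of at most $e^{d(x,y)/2}$. So~\eqref{eq:upper} gives $\dsym(f(x),f(y))\leq d(x,y)$.

\textbf{Lower bound.} Let $p,q\in F$. As $M\to I$, we have
\[
i(\mu_q,w_p)=\sum_{r\in F}e^{-d(q,r)/2}M_{rp}\longrightarrow e^{-d(p,q)/2}.
\]
Using $w_p$ and $w_q$ in~\eqref{eq:metric}, we get
\[
\dsym(f(p),f(q))\geq\log\left(\frac{i(\mu_p,w_p)}{i(\mu_q,w_p)}\cdot\frac{i(\mu_q,w_q)}{i(\mu_p,w_q)}\right)\longrightarrow d(p,q).
\]
Since $F$ is finite, we may fix our choices so that $\dsym(f(p),f(q))\geq d(p,q)-\eps/5$ for all $p,q\in F$. Given $x,y\in X$, take $p,q\in F$ within $\eps/5$ of $x,y$ respectively. By the upper bound,
\[
\dsym(f(x),f(y))\geq\dsym(f(p),f(q))-\tfrac{2\eps}5\geq d(p,q)-\tfrac{3\eps}5\geq d(x,y)-\eps.
\]

Finally, taking $X=[0,R]^n$ gives $(1,\eps)$-quasi-isometric embeddings of Euclidean cubes for all $R$ and $n$. So the geometric rank is infinite.
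\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adim}]
Suppose the asymptotic dimension is $m<\infty$. Then, for some $D$, the space $\PCf(S)$ has an open cover by sets of diameter at most $D$, with no point in more than $m+1$ of them. Apply Theorem~\ref{thm:rank} to $X=[0,D+2]^{m+1}$ with $\eps=1$. The map $f$ is continuous, so the cover pulls back to an open cover of $X$ by sets of diameter at most $D+1$, again with no point in more than $m+1$ of them. This contradicts Lebesgue's covering theorem~\cite[Chapter~IV]{HW}: if no member of an open cover of an $n$-cube meets two opposite faces, then some point lies in $n+1$ members.
\end{proof}

\section{Infinite flat rank}\label{sec:flat}

Let $\mathcal F$ be the set of finite subsets of $\Z_{\geq0}$ that contain $0$, with the Hausdorff distance $d_H$. We embed $\mathcal F$ in $\PCf(S)$, again using distance functions as coefficients, and then find orthants in $\mathcal F$. For $A,B\in\mathcal F$ and any $k$, we have
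\begin{equation}\label{eq:hausdorff}
|\dist(k,A)-\dist(k,B)|\leq d_H(A,B),\qquad|\max A-\max B|\leq d_H(A,B).
\end{equation}

\subsection{From finite sets to currents}
For $k\geq0$, put $v_k=u_{4^{k+1}}$. The length of $\tau_n$ is $O(n)$, and $\tau_n$ has a representative disjoint from $a$. Together with Lemma~\ref{lem:curves}, this gives a constant $K\geq1$ such that
\begin{equation}\label{eq:decay}
i(v_k,v_k)=1,\qquad i(v_j,v_k)\leq K2^{-|j-k|},\qquad i(\Li,v_k)\leq K2^k,\qquad i(v_k,a)=0.
\end{equation}
For $A\in\mathcal F$, define
\[
\mu_A=2^{-\max A}\Li+\sum_{k\geq0}4^{-\dist(k,A)}v_k.
\]
By~\eqref{eq:decay}, the weighted curves in the series have finite total length. The mass that a closed curve gives to a fixed compact set of geodesics is at most a constant times its length, so the series converges to a current. Thus $\mu_A$ is a filling current, and by continuity its intersection numbers can be computed term by term.

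\begin{prop}\label{prop:sets}
For $A,B\in\mathcal F$ with $d_H(A,B)=h$, we have
\[
h\log2-2\log(7K)\leq\dsym([\mu_A],[\mu_B])\leq4h\log2.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:hausdorff} we have $4^{-h}\mu_B\leq\mu_A\leq4^h\mu_B$, so~\eqref{eq:upper} gives the upper bound.

For the lower bound, we first claim that for every $B\in\mathcal F$,
\begin{equation}\label{eq:test}
i(\mu_B,v_t)\leq7K\,2^{-\dist(t,B)}\qquad\text{for all integers }0\leq t\leq\max B.
\end{equation}
Write $D=\dist(t,B)$. Since $D\leq\max B-t$, the Liouville term contributes at most $K2^{-D}$. If $|k-t|=s$, then $\dist(k,B)\geq\max\{D-s,0\}$, so the $k$-th term of the series contributes at most
\[
K2^{-2\max\{D-s,0\}-s}=K2^{-D}\,2^{-|s-D|}.
\]
Each $s$ occurs for at most two values of $k$, and $\sum_s2^{-|s-D|}\leq3$. This proves~\eqref{eq:test}.

On the other hand, $i(\mu_A,v_t)\geq i(v_t,v_t)=1$ whenever $t\in A$, and likewise for $B$. As $0\in A\cap B$, both $i(\mu_A,v_0)$ and $i(\mu_B,v_0)$ lie in $[1,7K]$. We use $v_0$ as one of the two curves in~\eqref{eq:metric}. It remains to find a weighted curve whose intersection numbers with $\mu_A$ and $\mu_B$ differ by a factor of at least $2^h/(7K)$.

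After exchanging $A$ and $B$ if necessary, there is $t\in A$ with $\dist(t,B)=h$. If $t\leq\max B$, then $v_t$ works by~\eqref{eq:test}. If $t>\max B$, then $a$ works, because
\[
\frac{i(\mu_B,a)}{i(\mu_A,a)}=2^{\max A-\max B}\geq2^{t-\max B}=2^h.\qedhere
\]
\end{proof}

\subsection{From orthants to finite sets}
Recording coordinates by widely spaced points on a line is a familiar device for spaces of finite subsets; compare~\cite{WYZ,Zav}. To fit in a whole orthant, we let the spacing grow with the norm. For $x=(x_1,\dots,x_n)\in\Z_{\geq0}^n$, write $\|x\|$ for the sup norm, set $x_0=x_{n+1}=0$, and define
\[
A(x)=\{\,2j\|x\|+x_j : 0\leq j\leq n+1\,\}\in\mathcal F.
\]

\begin{lem}\label{lem:orthant}
For all $x,y\in\Z_{\geq0}^n$, we have
\[
\tfrac12\|x-y\|\leq d_H(A(x),A(y))\leq(2n+2)\|x-y\|.
\]
\end{lem}

\begin{proof}
Matching points with the same index $j$ gives the upper bound. For the lower bound, put $h=d_H(A(x),A(y))$ and assume $\|x\|\geq\|y\|$. Comparing the largest elements of the two sets gives $2(n+1)(\|x\|-\|y\|)\leq h$.

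Fix $1\leq j\leq n$. The point $2j\|x\|+x_j$ is within $h$ of $2k\|y\|+y_k$ for some $0\leq k\leq n+1$. Hence
\[
\bigl|\,2(j-k)\|x\|+x_j-y_k\,\bigr|\leq h+2k(\|x\|-\|y\|)\leq2h.
\]
If $k=j$, the left side equals $|x_j-y_j|$. If $k\neq j$, it is at least $\|x\|\geq|x_j-y_j|$, since all coordinates of $x$ and $y$ lie in $[0,\|x\|]$. In both cases $|x_j-y_j|\leq2h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
\begin{proof}
By Lemma~\ref{lem:orthant} and Proposition~\ref{prop:sets}, the map $x\mapsto[\mu_{A(x)}]$ is a quasi-isometric embedding of $\Z_{\geq0}^n$ in $\PCf(S)$. Rounding coordinates down is a quasi-isometry from the Euclidean orthant $\R^n_+$ to $\Z_{\geq0}^n$. So $\R_+^n$ embeds quasi-isometrically in $\PCf(S)$ for every $n$.
\end{proof}

\end{document}
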